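# Optimal avalanche time of supersolid lattice gases at near-resonant Rydberg dressing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avalanche loss limits a Rydberg-dressed lattice gas to a lifetime inversely proportional to its total Rydberg number. We determine, up to constant factors, how small this number can be. For Rabi frequencies up to Ω and a van der Waals shift V between neighboring sites, we prove that an ordering energy w per site on M sites requires a Rydberg number of order Mw/Λ, where Λ ~ min(Ω√M, Ω^{6/7}V^{1/7}). The bound covers all beam shapes, detunings and pulse sequences. We attain it with patterned pulses that drive blockaded blocks of atoms near their collective resonance, and we prove that a sequence of this type yields a Hamiltonian with a supersolid ground state. Within one blockade radius, the Rydberg number of this supersolid grows as √M instead of M.

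### Introduction

Rydberg dressing gives mobile atoms an interaction of finite range and has long been expected to produce supersolids [1]. Its main obstacle is collective loss. A single blackbody-induced transition to a state of opposite parity can start an avalanche [2]. The available time is therefore

$$\tau=(b\Gamma_0\bar N_e)^{-1},$$

where $\bar N_e$ is the time-averaged total Rydberg number, $\Gamma_0$ the decay rate and $b$ the harmful branching ratio.

Geißler, Bissbort and Hofstetter [3] proposed to lower $\bar N_e$ by near-resonant driving with a soft-edged beam. Using dynamical mean-field theory, they reported a supersolid of about 50 unit cells with $\bar N_e\approx0.1$. Experiments have since gained much from stroboscopic dressing [4,5] and from reducing blackbody radiation [6]. For a pair interaction of strength $w$ on $M$ sites, the usual soft-core formulas give $\bar N_e\sim M(w/\Omega)^{2/3}$ for continuous dressing, and $\bar N_e\sim Mw/\Omega$ at best for stroboscopic dressing.

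Less is known about the ultimate limit. Exact bounds for two atoms [7] involve only $V$ and suggest $\bar N_e\gtrsim Mw/V$, which is far below these values when $V\gg\Omega$. Collective effects have been estimated for uniform dressing [8], and the scale $\Omega^{6/7}V^{1/7}$ is familiar from the scaling theory of resonantly driven gases [9]. These estimates concern particular drives and do not restrict what other drives can do.

In this work we close the gap between the two scalings. We prove a many-body bound for arbitrary drives and construct a sequence that attains it for order at the lattice scale. We then prove that such a sequence gives a supersolid, without a mean-field decoupling.

### System

We consider hard-core bosons on a periodic square lattice with $M=L^2$ sites and tunneling

$$H_J=-J\sum_{\langle i,j\rangle}(\hat b_i^\dagger\hat b_j+\text{h.c.}),\qquad \hbar=1 .$$

Motion is frozen on the time scale of the drive. For a set $x$ of occupied sites, the internal dynamics is generated by

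$$H_x(t)=\sum_{k\in x}\big(|h_k\rangle\langle g|_k+\text{h.c.}+D_k\big)+\sum_{k<l\in x}V_{kl}.\tag{1}$$

Each atom has a ground state $g$ and any finite number of Rydberg levels, with projector $\hat n^e_k$. The coupling $h_k$ is a vector in the Rydberg manifold with $|h_k|\le\Omega/2$. The Hermitian operator $D_k$ acts within that manifold. The term $V_{kl}$ acts within the states in which both atoms are excited, and $\|V_{kl}\|\le v_{kl}=v_{lk}$.

All terms may depend arbitrarily on time and position, but not on $x$. The internal Hamiltonian of Ref. [3] has, for singly occupied sites, one Rydberg level with $h_k=\Omega_k/2$, $D_k=-\Delta$ and $v_{kl}=V/d_{kl}^6$. Here $V$ denotes the shift of a nearest-neighbor pair.

A closed cycle of length $T$ returns all atoms to $g$ with a phase $e^{-i\Phi(x)}$. As in stroboscopic experiments [5], we describe the motion by the leading Floquet Hamiltonian

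$$H_{\rm eff}=H_J+W,\qquad W(x)=\Phi(x)/T .\tag{2}$$

This presupposes small $JT$ and small addition phases $\varphi_j(x)=\Phi(x+j)-\Phi(x)$, where $x+j$ has an extra atom on the empty site $j$. Adiabatically followed continuous dressing is included as a long pulse. Frozen motion during the pulses and Eq. (2) are our modeling assumptions.

The *collective scale* $\Lambda$ is any number such that, for every $j$,

$$\Omega^2\Big(1+\sum_{k\ne j}u_{jk}\Big)\le\Lambda^2,\qquad u_{jk}=\min(1,v_{jk}/\Lambda).\tag{3}$$

For van der Waals interactions with $V\ge6\Omega$ we may take (Appendix A)

$$\Lambda=\min\big(\Omega\sqrt M,\ 4\,\Omega^{6/7}V^{1/7}\big).\tag{4}$$

If $p_k(t)$ is the Rydberg probability of atom $k$, its *exposure* is

$$\mathcal E_k(x)=\int_0^Tp_k\,dt+p_k(T)/\Lambda .$$

The last term vanishes for a closed cycle. The Rydberg number of the configuration is $\sum_k\mathcal E_k(x)/T$.

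To measure the tendency to crystallize, fix a pattern $s_j=\pm1$. Let $\langle\cdot\rangle_m$ average over independent occupations with probabilities $(1+ms_j)/2$, as in a Gutzwiller state of contrast $m$. The *ordering energy* per site is

$$w(m)=\frac{2\langle W\rangle_0-\langle W\rangle_m-\langle W\rangle_{-m}}{2M}.\tag{5}$$

It vanishes for every one-body potential, so light shifts do not contribute.

### Superatom-based dressing sequence

Our sequence uses one Rydberg level with repulsive van der Waals interactions, and the checkerboard pattern $s_j$. Let $L=P\ell$ with $P\ge3$ and $\ell$ even, and divide the lattice into blocks of $K=\ell^2$ sites. A *window* is a pair of adjacent blocks, so each block lies in four windows. The two sublattices of its two blocks define four groups of sites, with fillings $\mathbf n\in[0,1]^4$. Each window is blockaded if

$$125\,\Omega\ell^7/V\le\varepsilon\ll1 .\tag{6}$$

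A pulse illuminates one window. Group $r$ is driven with Rabi frequency $\Omega\sqrt{a_r}\,\chi(t/t_p)$, where $\mathbf a\in[0,1]^4$. The envelope $0\le\chi\le1$ is a fixed smooth nonzero function that vanishes with all derivatives at $0$ and $1$.

The detuning is $\Delta=\pm\Omega\ell$, comparable to the collective Rabi frequency. The window then acts as one near-resonantly driven superatom and acquires the phase $\Delta t_pf(\mathbf a\cdot\mathbf n)$, where

$$f(u)=\frac12\int_0^1\Big(\sqrt{1+\chi(s)^2u/2}-1\Big)ds .\tag{7}$$

We call a function *admissible* if, up to a constant, it is a finite sum

$$F(\mathbf n)=\sum_\nu c_\nu f(\mathbf a_\nu\cdot\mathbf n).$$

To realize $F$, we apply to each window in turn one pulse per term, with duration $t_p=|c_\nu|\sqrt\ell/(\Omega\ell)$ and $\operatorname{sgn}\Delta=\operatorname{sgn}c_\nu$. The cycle is padded with dark time to the length $T=\sqrt\ell/(JK)$. The pulses fit into the cycle when $JM/(\Omega\ell)$ is small, which we assume. This is the regime of less than one Rydberg excitation in the whole system.

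The superatom plays the role of the cavity mode in Ref. [10]: it couples to collective densities chosen by the light pattern.

### Results

We start with the limit on all drives.

**Theorem 1.** *(a) Let $G_j(x)$ be the overlap between the final state of $x$, with an extra ground-state atom at $j$, and the final state of $x+j$. There is a number $z_j$, depending only on the drive at site $j$, such that*

$$|G_j(x)-z_j|\le\Lambda\big[11\,\mathcal E_j(x+j)+Q_j(x)+Q_j(x+j)\big],\tag{8}$$

*where $Q_j=(\Omega/\Lambda)^2\sum_{k\ne j}u_{jk}\mathcal E_k$.*

*(b) Consider a closed cycle with all $|\varphi_j|\le1$, and let $0<m\le1/2$. If the mean Rydberg number is at most $\bar N_e$ at all contrasts between $-m$ and $m$, then*

$$\bar N_e\ge\frac{M\,|w(m)|}{31\,m\,\Lambda}.\tag{9}$$

Thus one Rydberg excitation supplies an interaction energy of at most order $\Lambda$. The proof is in Appendix A.

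In a checkerboard Gutzwiller state the tunneling energy per site is $-J(1-m^2)$. Within that description, a supersolid needs $w(m)\ge Jm^2$, and hence $\bar N_e\ge mJM/(31\Lambda)$.

The next two results concern large $\ell$ at arbitrary fixed $P$. Constants $C$ may depend on $F$ and $\chi$, but not on $P,\ell,\Omega,V,J$ or $\varepsilon$. We write $O(\ell^{-\infty})$ for terms smaller than every inverse power of $\ell$.

**Theorem 2.** *Admissible functions are dense in $C^2([0,1]^4)$. For admissible $F$ and sufficiently small $\varepsilon$ in Eq. (6), the sequence closes up to an amplitude $O(\ell^{-\infty})$. Both $JT$ and all $\varphi_j$ tend to zero. For every configuration,*

$$\Big|W-JK\sum_{\rm windows}F(\mathbf n)\Big|\le C(\varepsilon+\ell^{-1/2})JM,\tag{10}$$

$$\bar N_e\le C\,\frac{JM}{\Omega\ell}+O(\ell^{-\infty}).\tag{11}$$

The proof is in Appendix B. If Eq. (6) is saturated, then $\Omega\ell\ge\varepsilon^{1/7}\Lambda/8$. If the lattice is too small for this, $P=3$ gives $\Omega\ell\ge\Lambda/3$.

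To compare with Theorem 1, let $m_I$ be the difference between the sublattice fillings of block $I$. Choose $F$ within $1/100$ of $-(m_I^2+m_{I'}^2)/4$, and fix a small $\varepsilon$. Equation (10) then gives $w(1/2)\ge J/8$ for large $\ell$. Since $J$ enters the sequence only as a freely chosen energy scale, Eqs. (9) and (11) match. With $w=w(1/2)$, the optimum is, up to numerical factors,

$$\boxed{\ \bar N_e^{\rm opt}\asymp\frac{Mw}{\Lambda},\qquad \tau^{\rm opt}\asymp\frac{\min(\Omega\sqrt M,\ \Omega^{6/7}V^{1/7})}{b\,\Gamma_0\,M\,w}\ }\tag{12}$$

This exceeds the avalanche time of stroboscopic pair dressing by a factor of order $\min[\sqrt M,(V/\Omega)^{1/7}]$.

It remains to show that such a sequence can order the gas without destroying its condensate. Define

$$\hat m=\frac1M\sum_js_j(2\hat b_j^\dagger\hat b_j-1),\qquad \hat O=\frac12\sum_j(\hat b_j+\hat b_j^\dagger).$$

We work in Fock space and detect condensation in the standard way, by an infinitesimal source $\zeta$.

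**Theorem 3.** *There are an admissible $F$ and constants $m_0,\sigma>0$ with the following properties. $H_{\rm eff}$ is invariant under a reflection that exchanges the sublattices. For $\zeta>0$, the ground state of $H_{\rm eff}-\zeta J\hat O$ satisfies*

$$\limsup_{\ell\to\infty}\big\langle(|\hat m|-m_0)^2\big\rangle\le CP^2(\varepsilon+\zeta),\qquad \liminf_{\ell\to\infty}\frac{\langle\hat O\rangle}{M}\ge\sigma-\frac{C\varepsilon}{\zeta}.\tag{13}$$

The proof is in Appendix C. Letting $\varepsilon\to0$ and then $\zeta\to0$, we obtain a supersolid. It has a condensate and spontaneous checkerboard order across the whole system, and the two crystals $\pm m_0$ have equal weight.

Its Rydberg number is of order $\varepsilon^{-1/7}JM/\Lambda$ at most, where $\varepsilon$ may tend to zero arbitrarily slowly. Inside one blockade radius it is $O(J\sqrt M/\Omega)$. In that regime, the number of unit cells that survive one tunneling time scales as $(\Omega/b\Gamma_0)^2$, compared with $\Omega/b\Gamma_0$ for stroboscopic pair dressing.

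Finally, we return to the static beam of Ref. [3]. Appendix D shows that, under mild conditions on the occupations, its exact frozen ground state has a Rydberg number above $1/4$, whatever the Rydberg interactions are. This is more than twice the reported $0.107$. We attribute the difference to the mean-field treatment of the van der Waals term, and therefore do not use that value as a benchmark.

### Conclusion

We have found the optimal scaling of the avalanche time at a given ordering energy, over all drives of the form (1). Shaping the light in both space and time attains it. It also yields a supersolid of arbitrarily many unit cells, whose Rydberg number within a blockade radius grows only as the square root of its size.

The results are scaling laws, and their constants are not sharp. For the parameters of Ref. [3], $(V/\Omega)^{1/7}$ is only about 5, so we claim no particular numerical gain for present experiments. The pulses also require sublattice-resolved light patterns. Equation (9) is exact for the ordering energy, but its use as a necessary condition for supersolidity rests on the Gutzwiller description. We prove condensation for checkerboard order, and not for the 2-by-2 unit cell of Ref. [3].

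## Appendix A: Bound on the dressing energy

We follow the overlap of two evolutions, as in lower bounds for quantum search [11]. The additional task here is to subtract the light shift, which can be large at little exposure.

**Equations of motion.** An interaction picture removes all $D_k$ without changing norms or populations. Write $H=H_x$, $h=h_j$, $u_k=u_{jk}$ and $S=\sum_{k\in x}V_{jk}$.

Let $\psi$ be the state of $x$ and $\xi\otimes|g\rangle+\eta$ that of $x+j$, where atom $j$ is excited in $\eta$. Then $\|\eta\|^2=p_j\equiv p$ and

$$i\dot\psi=H\psi,\qquad i\dot\xi=H\xi+h^\dagger\eta,\qquad i\dot\eta=(H+S)\eta+\xi\otimes h .$$

Brackets such as $\langle\psi|\eta\rangle$ are vectors in the Rydberg manifold of atom $j$.

**A smooth blockade cutoff.** Define

$$\hat s=\sum_{k\in x} u_k\hat n^e_k,\qquad \Pi=\prod_{k\in x}(1-u_k\hat n^e_k).$$

These operators commute with all interactions, and $1-\hat s\le\Pi\le e^{-\hat s}$.

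If an atom with $v_{jk}\ge\Lambda$ is excited, then $\Pi=0$. In any other sector with $\hat s=s$, we have $\|S\|\le\Lambda s$. Hence $\|\Pi S\|\le\Lambda\max_s se^{-s}\le0.37\Lambda$.

Next, $[\Pi,H]=\Pi B-B^\dagger\Pi$ with $B=\sum_ku_k|g\rangle\langle h_k|_k$. The Cauchy–Schwarz inequality and Eq. (3) give $B^\dagger B\le\Lambda^2\hat s/4$. Also $[B,B^\dagger]\le\sum_k u_k^2|h_k|^2\le\Lambda^2/4$. Therefore

$$\|\Pi B\|^2\le\frac{\Lambda^2}4\max_{s\ge0}(1+s)e^{-2s}=\frac{\Lambda^2}4 .$$

It follows that $Y=[\Pi,H]+\Pi S$ satisfies $\|Y\|\le1.37\Lambda$.

Put $\kappa=\langle\psi|1-\Pi|\psi\rangle$ and $\kappa'=\langle\xi|1-\Pi|\xi\rangle$, both at most 1. With $\mathcal E=\mathcal E_j(x+j)$, $Q=Q_j(x)$ and $Q'=Q_j(x+j)$, we have

$$\int_0^T p\,dt\le\mathcal E,\qquad\int_0^T\kappa\,dt\le\frac{\Lambda^2}{\Omega^2}Q,\qquad\int_0^T\kappa'\,dt\le\frac{\Lambda^2}{\Omega^2}Q' .\tag{A1}$$

**A reference amplitude.** Let

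$$\beta(t)=i\int_t^Te^{-\Lambda(t'-t)}h(t')\,dt'.$$

It is independent of $x$, solves $i\dot\beta=h+i\Lambda\beta$ with $\beta(T)=0$, and obeys $|\beta|\le\Omega/(2\Lambda)$.

To bound its $L^2$ norm, consider $\alpha'=\langle\xi|\Pi|\eta\rangle$, for which $|\alpha'|\le\sqrt p$. It satisfies $i\dot\alpha'=h+r'$ with

$$r'=\langle\xi|Y|\eta\rangle-(p+\kappa')h-\langle h^\dagger\eta|\Pi|\eta\rangle,$$

$$|r'|\le1.37\Lambda\sqrt p+\tfrac\Omega2(2p+\kappa').$$

Extend $h$, $\alpha'$ and $r'$ by zero outside $[0,T]$. Then, as distributions,

$$(i\partial_t-i\Lambda)\beta=i\partial_t\alpha'-r'+i\alpha'(T)\,\delta(t-T).$$

The Fourier multipliers $\omega/(\omega-i\Lambda)$ and $1/(\omega-i\Lambda)$ are bounded by $1$ and $1/\Lambda$. Plancherel's theorem, Eq. (A1) and $\Omega\le\Lambda$ give

$$\|\beta\|_2\le\|\alpha'\|_2+\frac{|\alpha'(T)|}{\sqrt{2\Lambda}}+\frac{\|r'\|_2}\Lambda\le3.6\sqrt{\mathcal E}+0.5\sqrt{Q'} .\tag{A2}$$

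Here the first two terms sum to at most $\sqrt{3\mathcal E/2}$, and the third is at most $2.37\sqrt{\mathcal E}+0.5\sqrt{Q'}$.

**The overlap.** For $G=\langle\psi|\xi\rangle$ and $\alpha=\langle\psi|\Pi|\eta\rangle$, we find

$$i\dot G=h^\dagger\alpha+h^\dagger\langle\psi|1-\Pi|\eta\rangle,\qquad i\dot\alpha=Gh+r,$$

$$r=\langle\psi|Y|\eta\rangle-\langle\psi|1-\Pi|\xi\rangle\,h .$$

The combination $\tilde G=G+\beta^\dagger\alpha$ starts at 1 and ends at $G_j(x)$. The term $h^\dagger\alpha$ cancels from its equation of motion, which reads $i\partial_t\tilde G=(\beta^\dagger h)\tilde G+R$ with

$$R=(i\Lambda-\beta^\dagger h)\,\beta^\dagger\alpha+\beta^\dagger r+h^\dagger\langle\psi|1-\Pi|\eta\rangle .$$

Using $|\beta^\dagger h|\le\Lambda/4$ and $|\alpha|\le\sqrt p$, we obtain

$$|R|\le2.62\,\Lambda|\beta|\sqrt p+\frac{\Omega^2}{4\Lambda}\sqrt{\kappa\kappa'}+\frac\Omega2\sqrt{\kappa p}.$$

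The homogeneous propagator from $t$ to $T$ has modulus at most one, because

$$\int_t^T\operatorname{Im}\beta^\dagger h\,dt'=-\tfrac12|\beta(t)|^2-\Lambda\int_t^T|\beta|^2dt'\le0 .$$

Set $z_j=\exp(-i\int_0^T\beta^\dagger h\,dt)$. By Eqs. (A1) and (A2),

$$|G_j-z_j|\le\int_0^T|R|\,dt\le\Lambda\Big[9.44\,\mathcal E+1.31\sqrt{\mathcal EQ'}+\tfrac14\sqrt{QQ'}+\tfrac12\sqrt{\mathcal EQ}\Big].$$

Bounding each geometric mean by the arithmetic mean proves Eq. (8).

**Averaging.** Let $|m'|\le1/2$. Conditioning on site $j$ being empty or occupied increases the average of a nonnegative function by at most a factor 4. By Eq. (3), $\sum_jQ_j\le\sum_k\mathcal E_k$ in each configuration. Summing Eq. (8), with site $j$ empty in the $j$th term, therefore gives

$$\sum_j\langle|G_j-z_j|\rangle_{m'}\le52\,\Lambda T\bar N_e .$$

For a closed cycle, $G_j=e^{-i\varphi_j}$. For $|\varphi|,|\varphi'|\le1$ we have $|\varphi-\varphi'|\le|e^{-i\varphi}-e^{-i\varphi'}|/\sin1$. Hence

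$$\sum_j\big|\langle\varphi_j\rangle_{m'}-\langle\varphi_j\rangle_{-m'}\big|\le124\,\Lambda T\bar N_e .$$

Now use $\partial_{m'}\langle\Phi\rangle_{m'}=\frac12\sum_js_j\langle\varphi_j\rangle_{m'}$ and integrate over $0\le m'\le m$. This yields $2MT|w(m)|\le62\,m\Lambda T\bar N_e$, which is Eq. (9).

If the cycle closes only up to a norm error $\delta$, then $|G_j-e^{-i\varphi_j}|\le2\delta$. The bound on $w$ then changes by $O(\delta/T)$, which is negligible for the sequence of Theorem 2.

**The scale Λ.** The choice $\Omega\sqrt M$ always satisfies Eq. (3). For the second choice in Eq. (4), put $\rho=(V/\Lambda)^{1/6}$, which is at least 1. At most $8n$ sites lie at maximum-norm distance $n$, so

$$1+\sum_ku_{jk}\le1+4\rho(\rho+1)+8\rho+2\rho^2\le19\rho^2 .$$

Since $19\cdot4^{-1/3}<16$, Eq. (3) follows. ∎

## Appendix B: The superatom pulses

**Density.** The function $f$ is analytic near $[0,4]$, and $f^{(k)}(0)\ne0$ for every $k\ge1$. The $k$th derivatives of $f(\mathbf a\cdot\mathbf n)$ with respect to $\mathbf a$ at $\mathbf a=0$ are thus nonzero multiples of all monomials of degree $k$ in $\mathbf n$. They are $C^2$ limits of one-sided difference quotients, which are admissible. Polynomials are dense in $C^2([0,1]^4)$, so admissible functions are dense too. This is the ridge-function argument of Ref. [12].

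**Spectrum.** Only atoms in the illuminated window take part in a pulse. Their Hamiltonian is

$$H(s)=-\Delta\hat N_e+\hat V+\chi(s)(A+A^\dagger),\qquad A=\tfrac12\sum_k\Omega_k|g\rangle\langle e|_k,$$

with

$$X=\sum_k\Omega_k^2=\tfrac12\Delta^2\,\mathbf a\cdot\mathbf n\le2\Delta^2 .$$

Distances in a window are below $\sqrt5\,\ell$, so Eq. (6) implies $\hat V\ge|\Delta|\hat N_e(\hat N_e-1)/(2\varepsilon)$. As in Appendix A,

$$A^\dagger A\le X\hat N_e/4,\qquad AA^\dagger\le X(\hat N_e+1)/4 .$$

On the subspace $\hat N_e\le1$, the level connected to the unexcited state has energy

$$E_0=\tfrac12\Delta\Big(\sqrt{1+\chi^2X/\Delta^2}-1\Big).$$

It is separated by at least $|\Delta|$ from the other levels, which are $-\Delta-E_0$ and the dark states at $-\Delta$.

On $\hat N_e\ge2$ the inequalities above give $H\ge(1/\varepsilon-5)|\Delta|$. The coupling between the two subspaces has norm at most $|\Delta|$. Eliminating the upper subspace by a Schur complement adds an operator of norm $O(\varepsilon|\Delta|)$ at energies of order $|\Delta|$.

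For small $\varepsilon$, the exact level is therefore simple, equals $E_0+O(\varepsilon|\Delta|)$, and has a gap of at least $|\Delta|/2$. All these estimates are uniform in the configuration and in $\ell$.

**Dynamics.** For $\varepsilon\le1/3$ the same inequalities give

$$H+5|\Delta|\ge|\Delta|(\hat N_e+1),\qquad(A+A^\dagger)^2\le2|\Delta|\,(H+5|\Delta|).\tag{B1}$$

We use the adiabatic theorem to all orders [13]. It applies to a smooth $H(s)$ whose derivatives vanish at both ends and which has an isolated simple eigenvalue. With $\theta=|\Delta|t_p$, the eigenvector is followed up to a final leakage $O(\theta^{-k})$ for every $k$. Its phase is the dynamical phase plus the geometric phase, up to $O(1/\theta)$. The constants depend only on bounds for $|\Delta|\,\|(H-z)^{-1}\|$ and $\|(\partial_s^kH)(H-z)^{-1}\|$ on a contour around the eigenvalue.

The gap and Eq. (B1) make these bounds uniform. There is no geometric phase, because the path retraces itself. Since $\theta=|c_\nu|\sqrt\ell$, each pulse closes up to $O(\ell^{-\infty})$ with phase

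$$\sqrt\ell\,\big[c_\nu f(\mathbf a_\nu\cdot\mathbf n)+O(\varepsilon)\big]+O(\ell^{-1/2}).$$

We define $\Phi$ as the sum of these phases. Summing over the $2P^2$ windows and dividing by $T$ gives Eq. (10).

By Eq. (B1), $|d\langle H\rangle/dt|\le\sqrt2\,|\dot\chi|\,\langle H+5|\Delta|\rangle$. Gronwall's inequality then bounds $\langle\hat N_e\rangle$ by a constant throughout a pulse. The illuminated fraction of the cycle is

$$\frac{2P^2\sum_\nu|c_\nu|\sqrt\ell}{\Omega\ell\,T}=2\sum_\nu|c_\nu|\,\frac{JM}{\Omega\ell}.$$

Leaked amplitude contributes only $O(\ell^{-\infty})$ to the Rydberg number, so Eq. (11) follows.

Finally, switching on the coupling of one more atom moves the isolated eigenvalue by at most $\Omega/2$. Hence $|\varphi_j|=O(\Omega t_p+\ell^{-1/2})=O(\ell^{-1/2})$, while $JT=\ell^{-3/2}$. ∎

## Appendix C: Supersolid order

We compare $H_{\rm eff}$ block by block with the staggered-field model of Aizenman *et al.* [14], in the spirit of the Lebowitz–Penrose limit [15]. On an $\ell\times\ell$ torus and in spin-1/2 notation, that model is

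$$H_\lambda=H_J-\lambda JK\hat m=-2J\Big[\sum_{\langle i,j\rangle}(S^1_iS^1_j+S^2_iS^2_j)+\lambda\sum_js_jS^3_j\Big].$$

Here $\hat m$ and $\hat O=\sum_jS^1_j$ refer to this small torus.

**Condensation in the reference model.** Let $e_a$ be the bond average of $\langle S^a_iS^a_j\rangle$ in the ground state. Let $g_{\mathbf q}$ be the structure factor of $S^1$, and put $\gamma_{\mathbf q}=(\cos q_1+\cos q_2)/2$.

Reference [14] proves that the ground state $\psi_\lambda$ is unique and half filled. Its infrared bound, at zero temperature and for $\mathbf q\ne0$, gives

$$g_{\mathbf q}\le\frac12\left(\frac{e_1-e_3\gamma_{\mathbf q}+\lambda/8}{1-\gamma_{\mathbf q}}\right)^{1/2}.$$

We carry out the extension to two dimensions indicated there, following Ref. [16]. Comparison with the product state along axis 1 gives $e_1\ge(1-\lambda)/8$. Comparison with $\psi_\lambda$ rotated about axis 1 by $\pm\pi/2$ on the two sublattices gives $-e_3\le e_1+\lambda/2$.

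Insert these bounds into the sum rule $e_1=K^{-1}\sum_{\mathbf q}\gamma_{\mathbf q}g_{\mathbf q}$ and drop the terms with $\gamma_{\mathbf q}<0$. The result is

$$\frac{\langle\hat O^2\rangle}{K^2}=\frac{g_0}K\ge\sqrt{e_1}\Big(\sqrt{e_1}-\frac{I_2}2\Big)-O(\sqrt\lambda)-o(1),$$

where [16]

$$I_2=\int_{\gamma_{\mathbf q}>0}\frac{d^2q}{(2\pi)^2}\,\gamma_{\mathbf q}\sqrt{\frac{1+\gamma_{\mathbf q}}{1-\gamma_{\mathbf q}}}\approx0.65<\frac1{\sqrt2}.$$

Thus, for all small $\lambda$ and large $\ell$, $\langle\hat O^2\rangle\ge\sigma^2K^2$ with some $\sigma>0$.

**The contrast.** The limiting ground-state energy per site, $E_\lambda$, is even and concave in $\lambda$. We fix a small $\lambda>0$ at which it is differentiable and put $m_0=-E'_\lambda/J$.

To see that $m_0>0$, cover the torus by dimers $(i,j)$ with $s_i=1$. Apply $\prod\exp[\vartheta(\hat b_i^\dagger\hat b_j-\text{h.c.})]$ to $\psi_0$. The contrast changes at first order in $\vartheta$, with a coefficient proportional to $e_1\ge1/8$. The tunneling energy per site changes only by $O(J\vartheta^2)$, because $\psi_0$ is an eigenstate. Hence $E_\lambda<E_0$ at every $\lambda>0$, and concavity gives $m_0>0$.

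One hop changes $\hat m$ by $4/K$. For a fixed smooth partition $\sum_a\phi_a(\hat m)^2=1$, the double-commutator localization formula therefore gives

$$H_J=\sum_a\phi_aH_J\phi_a+O(J/K).$$

This has two consequences.

(i) We have $H_J-\lambda JK|\hat m|\ge KE_\lambda-o(JK)$. Indeed, localize to $\hat m\ge-\delta$ and to $\hat m\le\delta$, compare with $H_{\pm\lambda}$, and let $\delta\to0$.

(ii) In any sequence of states with energy $KE_\lambda+o(JK)$, the contrast $\hat m$ tends to $m_0$ in probability. Otherwise a localized piece of nonvanishing weight would have the same energy density and lie in, say, $\hat m\ge m_0+\delta$. It would imply $E_{\lambda+t}\le E_\lambda-tJ(m_0+\delta)$ for all $t>0$, contradicting differentiability. The case $\hat m\le m_0-\delta$ is the same with $t<0$.

**A trial state.** Following Horsch and von der Linden [17], take

$$\Xi=\frac1{\sqrt2}\Big(\psi_\lambda+\frac{\hat O\psi_\lambda}{\|\hat O\psi_\lambda\|}\Big).$$

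Odd moments of $\hat O$ vanish in $\psi_\lambda$, so $\langle\hat O\rangle_\Xi=\|\hat O\psi_\lambda\|\ge\sigma K$. The excess energy of $\Xi$ is

$$\frac{\langle[\hat O,[H_\lambda,\hat O]]\rangle}{4\|\hat O\psi_\lambda\|^2}=O(J/K).$$

Its atom number is within 1 of $K/2$. By (ii), its sublattice fillings converge in probability to $(1\pm m_0)/2$.

**Choice of F.** Let $\mathbf n^\pm$ be the window fillings at which both blocks are half filled with contrast $\pm m_0$. Let $d(\mathbf n)$ be the distance to $\{\mathbf n^+,\mathbf n^-\}$, and define

$$U(\mathbf n)=\tfrac\lambda4\big(|m_I|+|m_{I'}|\big).$$

Both $d^2$ and $U$ are smooth near $\mathbf n^\pm$. We can therefore choose a smooth $F_0\ge d^2-U$ with equality near these two points.

By density, an admissible $F$ approximates $F_0$ arbitrarily well in $C^2$. It can also match the values and gradients of $F_0$ at $\mathbf n^\pm$ exactly, since these are finitely many continuous linear conditions. Taylor's theorem then gives

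$$F+U\ge\tfrac12d^2,\qquad(F+U)(\mathbf n^\pm)=0 .\tag{C1}$$

We symmetrize the list of pulses under exchange of the sublattices and of the two blocks. This preserves Eq. (C1). It also makes $H_{\rm eff}$ invariant under reflection in a block boundary, which exchanges the sublattices.

**Energy comparison.** The $U$ terms of all windows sum to $\lambda\sum_I|\hat m_I|$. Decoupling the blocks and closing each into a torus changes the Hamiltonian by $O(JM/\ell)$ in norm. Write $\varepsilon'=C\varepsilon+o(1)$. Equations (10) and (C1), together with (i), give

$$H_{\rm eff}\ge ME_\lambda+\frac{JK}2\sum_{\rm windows}d^2-\varepsilon'JM .$$

In the product of the states $\Xi$ over all blocks, $F+U$ tends to zero in every window. This state therefore has $\langle H_{\rm eff}\rangle\le ME_\lambda+\varepsilon'JM$ and total $\langle\hat O\rangle\ge\sigma M$.

The variational principle for $H_{\rm eff}-\zeta J\hat O$ now yields, in its ground state,

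$$\frac1{2P^2}\sum_{\rm windows}\langle d^2\rangle+\zeta\Big(\sigma-\frac{\langle\hat O\rangle}M\Big)\le2\varepsilon' .$$

Dropping the first term proves the second inequality in Eq. (13). Using $\hat O\le M/2$ instead gives $\sum\langle d^2\rangle\le CP^2(\varepsilon+\zeta)+o(1)$.

If $d<m_0/4$ in every window, the overlap of the windows forces all blocks to have the same sign of contrast. If not, then $\sum d^2\ge m_0^2/16$. In both cases $(|\hat m|-m_0)^2\le C\sum d^2$, which proves the first inequality.

For $\zeta>0$ the ground state is unique by the Perron–Frobenius theorem. It is therefore reflection symmetric, and both signs of $\hat m$ have equal weight. ∎

## Appendix D: Rydberg number of a static beam

Consider the frozen model of Ref. [3] with $\Delta<0$, now allowing multiple occupancy. Let $X=\sum_k\Omega_k^2$ run over all atoms, and let $X_1$ run over the atoms on singly occupied sites. Measure energies from the unexcited state.

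A trial state with at most one excitation, shared among the singly occupied sites, feels no Rydberg interaction. The ground-state energy thus obeys

$$-E\ge\tfrac12\Big(\sqrt{\Delta^2+X_1}-|\Delta|\Big).$$

Let $c_0$ and $c_k$ be the ground-state amplitudes for no excitation and for atom $k$ alone being excited. The Schrödinger equation gives $Ec_0=\frac12\sum_k\Omega_kc_k$.

Put $p=1-|c_0|^2\le\langle\hat N_e\rangle$. The Cauchy–Schwarz inequality gives $E^2(1-p)\le Xp/4$, so

$$\frac p{1-p}\ge\frac{\big(\sqrt{\Delta^2+X_1}-|\Delta|\big)^2}{X}.$$

Reference [3] uses $|\Delta|=\Omega$. Any configuration with $X_1\ge25\Omega^2$ and $X\le2X_1$ then has $p>1/4$, and $X=X_1=100\Omega^2$ gives $p>0.45$. For comparison, the quartic beam profile used there has $\sum_i\Omega_i^2\approx140\,\Omega^2$ when summed over all sites. The bound neglects tunneling, which in that work is almost three orders of magnitude slower than the drive.
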